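\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\bp}{\boldsymbol{\pi}}
\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UHF}{\operatorname{UHF}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Genus-two wavelets and the Cuntz relations]
{Genus-two wavelets and the Cuntz relations: an elementary classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

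\begin{abstract}
We give a short proof of the theorem of Bratteli, Evans and Jorgensen on the
circle of representations of $\cO_2$ defined by real wavelet filters of degree
at most three. The representations are irreducible and mutually disjoint away
from two points. At those points they have two and three disjoint irreducible
summands, and the first representation is contained in the second. The proof
computes the Hilbert--Schmidt norm of one $2\times2$ matrix in two pairs of
orthonormal bases. It uses no dilation theorem, no characteristic polynomial,
and no classification of monomial representations.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we reprove the classification in \cite{BEJ00} of the
representations of the Cuntz algebra which come from wavelets of scale two and
genus two. Irreducibility, disjointness and the decompositions at the singular
points will all be read off from one identity between $2\times2$ matrices.

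Let us first recall the construction. A representation of the Cuntz algebra
$\cO_N$ \cite{Cun77} is a system of operators $S_0,\dots,S_{N-1}$ on a Hilbert
space such that
\begin{equation}\label{cuntz}
S_i^*S_j=\delta_{ij}1,\qquad \sum_i S_iS_i^*=1.
\end{equation}
The real wavelet filters of scale two and degree at most three are
\[
m_0(z)=a_0+a_1z+a_2z^2+a_3z^3,\qquad m_1(z)=a_3-a_2z+a_1z^2-a_0z^3,
\]
where, in the parametrization used in \cite{BEJ00} (see also \cite{Pol90}),
$0\le\theta<2\pi$ and
\begin{equation}\label{coeff}
\begin{aligned}
2\sqrt2\,a_0&=1-\cos\theta+\sin\theta,&\qquad
2\sqrt2\,a_1&=1-\cos\theta-\sin\theta,\\
2\sqrt2\,a_2&=1+\cos\theta-\sin\theta,&
2\sqrt2\,a_3&=1+\cos\theta+\sin\theta.
\end{aligned}
\end{equation}
The operators $(S_i\xi)(z)=m_i(z)\xi(z^2)$ define a representation
$\bp^\theta$ of $\cO_2$ on $L^2(\T)$. The father function $\varphi$, normalized
by $\int\varphi=1$, and the mother function $\psi$ are given by
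\[
\varphi(x)=\sqrt2\sum_k a_k\varphi(2x-k),\qquad
\psi(x)=\sqrt2\sum_k(-1)^ka_{3-k}\varphi(2x-k).
\]
Two representations are \emph{disjoint} if their only intertwiner is $0$.

\begin{theorem}[Bratteli, Evans and Jorgensen]\label{main}
\leavevmode
\begin{enumerate}
\item If $\theta\notin\{\frac\pi2,\frac{3\pi}2\}$, then $\bp^\theta$ is
irreducible, and it is disjoint from $\bp^{\theta'}$ for every
$\theta'\ne\theta$.
\item $\bp^{3\pi/2}$ is the direct sum of two disjoint irreducible
representations.
\item $\bp^{\pi/2}$ is the direct sum of three mutually disjoint irreducible
representations, two of which are unitarily equivalent to the two summands of
$\bp^{3\pi/2}$.
\item At $\theta=\frac{3\pi}2$ the wavelet is of Haar type. The point
$\theta=\frac\pi2$ is the only one at which
$\{2^{j/2}\psi(2^jx-k)\}_{j,k\in\Z}$ is a tight frame but not an orthonormal
basis.
\end{enumerate}
\end{theorem}

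The proof in \cite{BEJ00} invokes the dilation theorem of
\cite[Theorem~5.1]{BJKW00} to identify intertwiners with the fixed vectors of a
$16\times16$ matrix depending on two angles. It then reports the outcome of the
eigenvalue computation, and analyzes the singular points with the theory of
monomial representations in \cite{BrJo99}. The closest later work is
\cite{BrJo02}, which extends the fixed-point method to other scales by means of
unitary loops, and \cite{Jor01}, which proves generic irreducibility and
inequivalence for general genus. Another route is the structure theory of
\cite{DKS01}, which classifies finitely correlated representations by their
minimal $S_i^*$-invariant subspaces; see \cite{Kri03} for its application to
wavelets and \cite{BSW26} for a recent classification of a similar kind.

None of these theories is needed here. After a rotation of the generators into
$R_0,R_1$, the plane spanned by $z^{-1}$ and $z^{-2}$ has the two orthonormal
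bases
\[
\{z^{-1},\,z^{-2}\}\qquad\text{and}\qquad\{R_0z^{-1},\,R_1z^{-2}\}.
\]
Compress an intertwiner from $\bp^\theta$ to $\bp^{\theta'}$ to this plane.
Passing from the first basis to the second multiplies each matrix entry by
$\cos\frac{\theta'-\theta}2$ or by $\pm\sin\frac{\theta'-\theta}2$. But a change
of orthonormal bases preserves the Hilbert--Schmidt norm, so every entry whose
multiplier has modulus less than one must vanish.

This norm comparison is the contribution of the paper; to our knowledge it has
not been used for this theorem before. The rotation is the familiar
factorization of a filter bank into elementary factors
\cite{Pol90,Vai93,BrJo02}. The plane itself, the isometry in
Section~\ref{halfpi} and the cycle argument in Section~\ref{cycles} appear in
\cite{BEJ00}, and Lemma~\ref{inj} is the easy part of
\cite[Theorem~5.1]{BJKW00}.

The whole proof of Theorem~\ref{main} consists of Lemma~\ref{inj} and
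Sections~\ref{rotation}--\ref{cycles}. Parts (i)--(iii) use no outside result,
and part (iv) uses the standard cycle criterion for orthonormality.
Proposition~\ref{lift} and Corollaries~\ref{poly} and~\ref{uhf} are supplements.
They give direct proofs of the accompanying results of \cite{BEJ00} on general
polynomial filters and on the gauge-invariant subalgebra.

\section{Finitely correlated representations of $\cO_N$}

Let $(S_i)$ be a representation on $\cH$, and write
$S_I=S_{i_1}\cdots S_{i_n}$ for a word $I$ of length $|I|=n$. A closed subspace
$\cK$ is \emph{co-invariant} if $S_i^*\cK\subset\cK$ for all $i$. In that case
the spaces
\[
\cK_n=\bigoplus_{|I|=n}S_I\cK
\]
increase with $n$, because $\xi=\sum_iS_iS_i^*\xi$. Moreover
$S_i\cK_n\subset\cK_{n+1}$ and $S_i^*\cK_{n+1}\subset\cK_n$. The closure of
$\bigcup_n\cK_n$ is therefore the reducing subspace generated by $\cK$. If it
equals $\cH$, then $\cK$ is \emph{cyclic}. Let $P$ be the projection onto $\cK$.
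Primes will refer to a second representation. By \eqref{cuntz}, an operator
$X\colon\cH\to\cH'$ is an intertwiner precisely when
\begin{equation}\label{int}
S_i'^{\,*}XS_j=\delta_{ij}X\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{inj}
If $\cK$ and $\cK'$ are co-invariant and cyclic, an intertwiner $X$ is
determined by its compression $P'XP$.
\end{lemma}

\begin{proof}
Suppose $P'XP=0$. For $\xi\in\cK$, $\eta\in\cK'$ and $|I|=|J|$, \eqref{int} gives
$\langle S_I'\eta,XS_J\xi\rangle=\delta_{IJ}\langle\eta,X\xi\rangle=0$. Thus
$X\cK_n\perp\cK_n'$ for all $n$, and $X=0$.
\end{proof}

The reader interested only in Theorem~\ref{main} may now go to
Section~\ref{class}.

Let $\UHF_N\subset\cO_N$ be the closed span of the monomials $S_IS_J^*$ with
$|I|=|J|$. For $X\colon\cH\to\cH'$, and for $A=P'AP$, put
\[
\Lambda(X)=\sum_iS_i'XS_i^*,\qquad \bs(A)=P'\Lambda(A)P .
\]
The map $\Lambda$ is isometric, and its fixed points are the intertwiners. The
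next statement is known from \cite{BJKW00}, and the limit in the proof of its
first part is the usual one.

\begin{proposition}\label{lift}
Let $\cK$ and $\cK'$ be co-invariant and cyclic.
\begin{enumerate}
\item For $|t|=1$, compression maps $\ker(\Lambda-t)$ isometrically onto
$\ker(\bs-t)$. If $S_i'=S_i$, $\cK'=\cK$ and $t=1$, it is an order isomorphism.
\item Suppose that $S_i'=S_i$, that $\cK'=\cK$ is finite-dimensional, and that
the representation is irreducible. Then for some $k$ the eigenvalues of $\bs$
in $\T$ are the $k$th roots of unity, and the restriction to $\UHF_N$ is the
direct sum of $k$ mutually disjoint irreducible representations.
\end{enumerate}
\end{proposition}

\begin{proof}
The projections $P_n=\sum_{|I|=n}S_IPS_I^*$ onto $\cK_n$ increase to $1$, as do
the $P_n'$. Co-invariance and \eqref{cuntz} give
\begin{equation}\label{two}
P'\Lambda(X)P=\bs(P'XP),\qquad P_n'\Lambda^n(X)P_n=\Lambda^n(P'XP).
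\end{equation}

(i) If $\Lambda(X)=tX$ and $A=P'XP$, then $\bs(A)=tA$ and
$P_n'XP_n=t^{-n}\Lambda^n(A)$. Hence $\|X\|=\|A\|$, and in the stated special
case $X\ge0$ if and only if $A\ge0$. Conversely, if $\bs(A)=tA$, the operators
$X_n=t^{-n}\Lambda^n(A)$ have norm $\|A\|$ and satisfy $P_n'X_{n+1}P_n=X_n$.
They therefore converge weakly to some $X$ with $P'XP=A$ and $\Lambda(X)=tX$.

(ii) The commutant of the matrix units $S_IS_J^*$, $|I|=|J|=n$, is the range of
$\Lambda^n$. So the commutant of $\UHF_N$ is
$\cE=\bigcap_n\Lambda^n(\mathcal B(\cH))$. It contains all eigenvectors of
$\Lambda$, and $\Lambda$ restricts to an automorphism of it. By \eqref{two},
$\bs$ maps the finite-dimensional space $P\cE P$ onto itself, and so is
injective there. Suppose that $Y\in\cE$ and $PYP=0$, and write
$Y=\Lambda^n(Y_n)$ with $Y_n\in\cE$. Then $\bs^n(PY_nP)=0$, so $PY_nP=0$, and
$P_nYP_n=0$ by \eqref{two}. As $n$ is arbitrary, $Y=0$. Thus $\cE$ is a finite
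direct sum of matrix algebras, say $k$ of them.

Only scalars are fixed by $\Lambda$, so it permutes these summands in a single
cycle. On one summand $\Lambda^k$ is conjugation by a unitary, and hence fixes a
minimal projection $e$. The nonzero projection $\sum_{j<k}\Lambda^j(e)$ is
fixed by $\Lambda$, so it equals $1$. Consequently $\cE\cong\mathbb C^k$ and
$\Lambda$ acts as the cyclic shift. Now apply (i).
\end{proof}

\section{Polynomial representations}

Let $\mathbf N$ be an integral $\nu\times\nu$ matrix whose eigenvalues all have
modulus greater than one, and let $N=|\det\mathbf N|$. Write $e_n(z)=z^n$ for
$n\in\Z^\nu$. A representation of $\cO_N$ on $L^2(\T^\nu)$ is \emph{polynomial}
if $S_je_n=\sum_{l\in D}a^{(j)}_le_{\mathbf Nn+l}$ for a finite set
$D\subset\Z^\nu$.

\begin{corollary}[{\cite[Corollary~3.3]{BEJ00}}]\label{poly}
For a polynomial representation there is a finite set $H\subset\Z^\nu$ such
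that $\cK=\spn\{e_n\mid n\in H\}$ is co-invariant and cyclic. For any such
choice, Proposition~\textup{\ref{lift}} describes the commutant, the
intertwiners and, in the irreducible case, the restriction to $\UHF_N$. In
particular, the commutant is finite-dimensional.
\end{corollary}

\begin{proof}
As in \cite{BEJ00}, choose a norm in which $\kappa=\|\mathbf N^{-1}\|<1$. Put
$r=\frac{\kappa}{1-\kappa}\max_{l\in D}\|l\|$ and
$H=\{n\in\Z^\nu\mid\|n\|\le r\}$. The vector $S_j^*e_n$ involves only indices
$m=\mathbf N^{-1}(n-l)$ with $l\in D$, and $\|n\|\le r+\varepsilon$ implies
$\|m\|\le r+\kappa\varepsilon$. So $\cK$ is co-invariant. Since $\Z^\nu$ is
discrete, $S_I^*e_n\in\cK$ for all words of a sufficiently large length $M$,
and then $e_n=\sum_{|I|=M}S_IS_I^*e_n\in\cK_M$.
\end{proof}

\section{Classification in genus two}\label{class}

\subsection{A rotation of the generators}\label{rotation}

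Put
\[
p=\sin\tfrac\theta2,\qquad q=\cos\tfrac\theta2,\qquad
c=\frac{q+p}{\sqrt2},\qquad s=\frac{q-p}{\sqrt2}.
\]
Then $c^2+s^2=1$. Note that $s=0$ only for $\theta=\frac\pi2$, and $c=0$ only
for $\theta=\frac{3\pi}2$. By the half-angle formulas, \eqref{coeff} reads
$(a_0,a_1,a_2,a_3)=(pc,-ps,qs,qc)$, that is,
\[
m_0=p(c-sz)+qz^2(s+cz),\qquad m_1=q(c-sz)-pz^2(s+cz).
\]
Hence the operators $R_0=pS_0+qS_1$ and $R_1=qS_0-pS_1$ act on $e_n=z^n$ by
\begin{equation}\label{R}
R_0e_n=ce_{2n}-se_{2n+1},\qquad R_1e_{n-1}=se_{2n}+ce_{2n+1}.
\end{equation}
These two vectors form an orthonormal basis of $\spn\{e_{2n},e_{2n+1}\}$. So
the pair $R_0,R_1$ satisfies \eqref{cuntz}, and it has the same linear span as
$S_0,S_1$.

Let $u_0=e_{-1}$, $u_1=e_{-2}$ and $\cK=\spn\{u_0,u_1\}$. The case $n=-1$ of
\eqref{R} is
\begin{equation}\label{U}
R_ku_k=Uu_k\quad(k=0,1),\qquad
U=\begin{pmatrix}-s&c\\c&s\end{pmatrix}=U^*=U^{-1}.
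\end{equation}
Since the vectors $R_ku_k$ span $\cK$ and $R_j^*R_ku_k=\delta_{jk}u_k$, the
plane $\cK$ is co-invariant. Let $\cH^\theta$ be the reducing subspace which it
generates, and let $\br^\theta$ be the restriction of $\bp^\theta$ to
$\cH^\theta$.

\subsection{The intertwiners}

\begin{proposition}\label{key}
The representations $\br^\theta$, $0\le\theta<2\pi$, are mutually disjoint.
They are irreducible for $\theta\ne\frac{3\pi}2$, and the commutant of
$\br^{3\pi/2}$ has dimension at most two.
\end{proposition}

\begin{proof}
Let $X$ intertwine $\br^\theta$ with $\br^{\theta'}$. Taking adjoints if
necessary, we may assume that $\delta=(\theta'-\theta)/2$ lies in $[0,\pi)$. By
Lemma~\ref{inj}, $X$ is determined by the matrix $A=(A_{jk})$ of its
compression to $\cK$, where $A_{jk}=\langle u_j,Xu_k\rangle$ and the inner
product is linear in the second variable. From \eqref{int},
\[
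R_j'^{\,*}XR_k=O_{jk}X,\qquad
O=\begin{pmatrix}p'&q'\\q'&-p'\end{pmatrix}
\begin{pmatrix}p&q\\q&-p\end{pmatrix}
=\begin{pmatrix}\cos\delta&\sin\delta\\-\sin\delta&\cos\delta\end{pmatrix}.
\]
By \eqref{U}, $(U'AU)_{jk}=\langle R_j'u_j,XR_ku_k\rangle=O_{jk}A_{jk}$. In
other words,
\begin{equation}\label{basic}
U'AU=\begin{pmatrix}A_{00}\cos\delta&A_{01}\sin\delta\\
-A_{10}\sin\delta&A_{11}\cos\delta\end{pmatrix}.
\end{equation}
The left side has the same Hilbert--Schmidt norm as $A$, and therefore
\[
\bigl(|A_{00}|^2+|A_{11}|^2\bigr)\sin^2\delta+
\bigl(|A_{01}|^2+|A_{10}|^2\bigr)\cos^2\delta=0.
\]
Thus $A=0$ unless $\delta=0$ or $\delta=\frac\pi2$.

If $\delta=0$, then $A=\diag(x,y)$, and \eqref{basic} says that $UA=AU$, that
is, $c(x-y)=0$. So $A$ is diagonal, and it is scalar unless
$\theta=\frac{3\pi}2$.

If $\delta=\frac\pi2$, then
$A=\left(\begin{smallmatrix}0&x\\y&0\end{smallmatrix}\right)$ and
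$(c',s')=(s,-c)$. Multiplying \eqref{basic} on the right by $U$ gives
\[
\begin{pmatrix}sy&cx\\-cy&sx\end{pmatrix}
=\begin{pmatrix}cx&sx\\sy&-cy\end{pmatrix}.
\]
So $sy$, $cx$, $sx$, $-cy$ have a common value $w$, and
$w^2=(cx)(sy)=-(sx)(-cy)=-w^2$. Hence $w=0$, and $x=y=0$ because $c^2+s^2=1$.
\end{proof}

It remains to see how much of $L^2(\T)$ is occupied by $\cH^\theta$.

\begin{lemma}\label{cyc}
For every $\theta$, a closed subspace which is invariant under $R_0,R_1$ and
contains $e_0,e_{-1},e_{-2},e_{-3}$ is all of $L^2(\T)$. If
$\theta\ne\frac\pi2$, then $\cH^\theta=L^2(\T)$.
\end{lemma}

\begin{proof}
Inverting \eqref{R}, we get
\[
e_{2n}=cR_0e_n+sR_1e_{n-1},\qquad e_{2n+1}=-sR_0e_n+cR_1e_{n-1}.
\]
When the index on the left is outside $\{0,-1,-2,-3\}$, both $n$ and $n-1$ are
strictly closer to $-\frac32$ than that index is. The first claim follows by
induction. The same formulas give
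\[
(1-cR_0)e_0=sR_1e_{-1},\qquad(1-cR_1)e_{-3}=-sR_0e_{-2}.
\]
If $\theta\ne\frac\pi2$, then $|c|<1$, and the Neumann series for
$(1-cR_k)^{-1}$ shows that $e_0,e_{-3}\in\cH^\theta$.
\end{proof}

\subsection{The case $\theta=\frac{3\pi}2$}

Here $\bp^{3\pi/2}=\br^{3\pi/2}$ by Lemma~\ref{cyc}, and
\[
S_ie_n=\bigl(e_{2n+2}+(-1)^ie_{2n+1}\bigr)/\sqrt2 .
\]
The closed spans of $\{e_n\mid n\ge-1\}$ and $\{e_n\mid n\le-2\}$ are invariant
and are orthogonal complements of each other, so they are reducing. By
Proposition~\ref{key}, their projections span the commutant. The two
subrepresentations are thus irreducible and disjoint, which is
Theorem~\ref{main}(ii).

\subsection{The case $\theta=\frac\pi2$}\label{halfpi}

Here
\[
S_ie_n=\bigl(e_{2n}+(-1)^ie_{2n+3}\bigr)/\sqrt2 .
\]
The closed span $\cJ$ of $\{e_n\mid 3\nmid n\}$ and its orthogonal complement
are both invariant, hence reducing. We have $\cH^{\pi/2}\subset\cJ$ and
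$e_0,e_{-3}\in\cJ^\perp$. Lemma~\ref{cyc}, applied to
$\cH^{\pi/2}\oplus\cJ^\perp$, now gives $\cH^{\pi/2}=\cJ$. The isometry
$We_n=e_{-3n-6}$ maps $L^2(\T)$ onto $\cJ^\perp$, and
\[
WS_i^{3\pi/2}e_n=\bigl(e_{-6n-12}+(-1)^ie_{-6n-9}\bigr)/\sqrt2
=S_i^{\pi/2}We_n .
\]
Altogether we have shown that
\begin{equation}\label{all}
\bp^{\pi/2}\cong\br^{\pi/2}\oplus\br^{3\pi/2},\qquad
\bp^\theta=\br^\theta\quad\text{for }\theta\ne\tfrac\pi2 .
\end{equation}
Parts (i) and (iii) of Theorem~\ref{main} follow at once from \eqref{all},
Proposition~\ref{key} and part (ii).

\subsection{Singular points and cycles}\label{cycles}

For $\theta=\frac{3\pi}2$ the scaling equation is
$\varphi(x)=\varphi(2x-1)+\varphi(2x-2)$, so $\varphi=\chi_{[1,2]}$ is a
translate of Haar's father function.

For the rest of (iv) we use the criterion of Cohen and Lawton
\cite[Theorem~6.3.6]{Dau92}. If $m_0$ is a trigonometric polynomial with
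$|m_0(z)|^2+|m_0(-z)|^2=2$ on $\T$ and $m_0(1)=\sqrt2$, then the associated
wavelet system is a tight frame. It fails to be an orthonormal basis exactly
when $m_0(-z)$ vanishes on a cycle $C\ne\{1\}$ of the map $z\mapsto z^2$ on
$\T$.

In our case $m_0(-z)$ has at most three zeros, and one of them is $1$. Such a
cycle must therefore have length two, so it consists of the two primitive cube
roots of unity. It occurs if and only if $m_0$ is a multiple of $1+z^3$, that
is, if and only if $\theta=\frac\pi2$. This completes the proof of
Theorem~\ref{main}.\qed

\subsection{Restriction to $\UHF_2$}

The same $2\times2$ identity yields the finer statement in \cite{BEJ00}.

\begin{corollary}\label{uhf}
The restriction of $\br^{\pi/2}$ to $\UHF_2$ is the sum of two disjoint
irreducible representations. Every irreducible summand of $\br^\theta$,
$\theta\ne\frac\pi2$, remains irreducible on $\UHF_2$.
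\end{corollary}

\begin{proof}
Projecting $\cK$ onto an irreducible summand gives a finite-dimensional
co-invariant cyclic subspace, and an eigenvector of $\Lambda$ on the summand
extends by zero to one on $\cH^\theta$. By Proposition~\ref{lift}, it thus
suffices to find the eigenvalues $t\ne1$ of $\Lambda$ on
$\mathcal B(\cH^\theta)$.

If $\Lambda(X)=tX$ with $X\ne0$, then $|t|=1$, $A\ne0$ and
$R_j^*XR_k=\bar t\,\delta_{jk}X$. So \eqref{basic} holds with $\delta=0$ and a
factor $\bar t$ on the right. Comparing norms again gives $A=\diag(x,y)$, and
then $UA=\bar tAU$. The diagonal entries of this equation force $t=1$ unless
$s=0$. If $s=0$, the other entries give $t^2=1$. The value $t=-1$ does occur
then: the operator on $\cJ$ which multiplies $e_n$ by $\pm1$ when
$n\equiv\pm1\pmod3$ anticommutes with $S_0$ and $S_1$.
\end{proof}

\section{Conclusions}

The classification rests on three facts:
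\begin{enumerate}
\item an intertwiner is determined by its compression to a co-invariant cyclic
subspace;
\item the plane $\spn\{z^{-1},z^{-2}\}$ has two natural orthonormal bases, and
comparing norms in them controls the intertwiners for all pairs of angles;
\item this plane is cyclic except at $\theta=\frac\pi2$, where what it misses is
a copy of $\bp^{3\pi/2}$.
\end{enumerate}
The two singular points are the two zeros of the entries of $U$. When $c=0$
the matrix $U$ is diagonal and the plane splits, and when $s=0$ the plane
ceases to be cyclic.

\end{document}
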